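\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\def\BB{{\mathcal B}}
\def\NN{{\mathbb N}}
\def\id{{\rm id}}
\def\ov{\overline}
\begin{document}
\title{First order limits of sparse graphs:\\ A short proof via type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Gajarsk\'y et al.\ proved that first order convergent sequences of plane trees and of graphs with bounded path-width
have limit modelings that satisfy the strong finitary mass transport principle.
We give a short self-contained proof of both results.
The modeling is obtained from the ultraproduct of the sequence
by identifying the vertices that a suitable countable family of sets does not distinguish.
The same proof covers graphs with bounded tree-width and, with one classical result on sparse graphs,
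all classes with bounded expansion.
\end{abstract}

\section{Introduction}
\label{sect-intro}

The theory of graph limits~\cite{lovasz} represents convergent sequences of finite graphs by analytic objects.
For first order convergence, a notion due to Ne\v set\v ril and Ossona de Mendez~\cite{unified},
these objects are the {\em limit modelings} (see Section~\ref{sect-fo} for the definitions).
A limit modeling need not exist, and when it does, its measure need not be compatible with double counting of edges.
This compatibility is expressed by the {\em strong finitary mass transport principle}.
Ne\v set\v ril and Ossona de Mendez proposed the following (we quote it from~\cite{treewidth}).
\begin{conjecture}
\label{conj}
In a monotone nowhere-dense class of graphs, each first order convergent sequence
has a limit modeling that satisfies the strong finitary mass transport principle.
\end{conjecture}
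\noindent They settled the cases of bounded tree-depth~\cite{unified} and of trees~\cite{trees}.
Gajarsk\'y, Hlin\v en\'y, Kaiser, Kr\'al', Kupec, Obdr\v z\'alek, Ordyniak and T\r uma~\cite{source}
obtained the same conclusion for plane trees and for graphs with bounded path-width, and
Grzesik, Kr\'al' and Mohr~\cite{treewidth} extended it to bounded tree-width.
Using stability theory, Braunfeld, Ne\v set\v ril and Ossona de Mendez~\cite{stable}
constructed limit modelings for all monadically stable classes, which include the nowhere-dense ones,
but their theorem does not assert the strong principle.

In this paper, we give a short proof of the two theorems of~\cite{source} (Theorems~\ref{thm-plane} and~\ref{thm-pw}).
Both are special cases of Theorem~\ref{thm-main}, and so is the result of~\cite{treewidth}.
We use only two textbook properties of ultraproducts and elementary measure theory.
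Together with a result from~\cite{grad}, Theorem~\ref{thm-main} also yields Conjecture~\ref{conj}
for classes with bounded expansion (Theorem~\ref{thm-be}), for instance for planar graphs.
This extension was mentioned as a possibility in~\cite{treewidth}, and we are not aware of an earlier proof.

The proof in~\cite{source} marks the vertices whose removal disperses the trees,
establishes a Hanf-type theorem by analyzing Ehrenfeucht--Fra\"\i ss\'e games, and
defines the edges of the limit case by case, using local types of vertices together with three real coordinates.
Path-width is then encoded in plane trees, and the mass transport principle is traced through the encoding.
The proof in~\cite{treewidth} avoids the encoding at the price of a more involved construction.
We do not construct any edges by hand.
Our main observation is that if the types are taken with respect to sufficiently many sets of vertices,
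then {\em the space of types is itself a limit modeling}.
In the decomposition step (Section~\ref{sect-decompose}), we describe the edges by maps and choose these sets.
In the composition step (Section~\ref{sect-compose}), we check that
one and the same elimination of quantifiers is valid in the ultraproduct and in its space of types.
The mass transport principle follows by a recurrence argument (Section~\ref{sect-transport}).

The ingredients have the following origins.
Fraternal orientations go back to Skrien~\cite{skrien} and fraternal augmentations to~\cite{grad}.
They were used to eliminate quantifiers with the help of unary functions
by Dvo\v r\'ak, Kr\'al' and Thomas~\cite{dkt} and by Kazana and Segoufin~\cite{ks}, and
Grobler et al.~\cite{discrepancy} gave a model-theoretic version with a monoid of functions.
Lemma~\ref{lm-qe} is a variant of these results, which we prove from scratch.
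Measures on spaces of types appear in~\cite{unified,trees,source,stable}.
For bounded degrees, compact limit objects were built by Elek~\cite{elek}, and
passing to a separable factor of an ultraproduct is a method of Elek and Szegedy~\cite{es}; see also~\cite[Section~9]{hls}.
Our construction can be viewed as an extension of these to unbounded degrees and to all first order formulas.

\section{Notation}
\label{sect-notation}

We write $[k]$ for $\{1,\ldots,k\}$.
A {\em structure} is a non-empty set of vertices with finitely many unary and binary relations.
Two distinct vertices are {\em adjacent} if they are related, in some order, by one of the binary relations;
this defines the {\em Gaifman graph} of the structure.
A {\em plane tree} is a finite rooted tree in which the children of each vertex are linearly ordered.
It is viewed as a structure with two relations, which join a vertex to its parent and to its next sibling.

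For maps $f$ and $g$ from a set to itself, $fg$ is the map $u\mapsto f(g(u))$ and $[f=g]$ is the set where $f$ and $g$ agree.
The sets $f^{-1}(v)$ are the {\em fibers} of $f$.
A {\em transversal} of $f$ on a set $P$ is a set $T\subseteq P$ such that $f$ is injective on $T$ and $f(T)=f(P)$.

\subsection{Path-width and fraternal augmentations}

A graph has {\em path-width} at most $p$ if its vertices can be assigned non-empty finite intervals of integers so that
adjacent vertices get intersecting intervals and no integer lies in the intervals of more than $p+1$ vertices.

A {\em fraternal augmentation} of a finite structure $G$ is a sequence $D_1\subseteq D_2\subseteq\cdots$ of digraphs on its vertex set such that
\begin{itemize}
\item any two adjacent vertices of $G$ are joined by an arc of $D_1$, and
\item any two distinct out-neighbors of a vertex in $D_i$ are joined by an arc of $D_{i+1}$,
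\end{itemize}
where the joining arc may have either direction.
We call a class of finite structures with a common signature {\em fraternal} if there are positive integers $k_1,k_2,\ldots$ such that
each member has a fraternal augmentation in which all out-degrees in $D_i$ are at most $k_i$, for every $i$.
For plane trees and for bounded path-width, we will simply have $D_1=D_2=\cdots$.

\subsection{First order convergence}
\label{sect-fo}

A {\em modeling} is a structure $M$ on a standard Borel space with a Borel probability measure $\mu$
in which every first order definable set of tuples is Borel.
The {\em Stone pairing} $\langle\varphi,M\rangle$ of a formula $\varphi(x_1,\ldots,x_k)$
is the $\mu^k$-measure of the set defined by $\varphi$.
Adding an unused variable does not change this value, so we always assume $k\ge 1$, even if $\varphi$ is a sentence.
Finite structures are modelings with the uniform measure.
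A sequence $(G_n)_{n\in\NN}$ of finite structures is {\em first order convergent} if $\langle\varphi,G_n\rangle$ converges for every $\varphi$, and
$M$ is its {\em limit modeling} if the limit is always $\langle\varphi,M\rangle$.

A graph modeling satisfies the {\em strong finitary mass transport principle} if
$$a\mu(A)\le b\mu(B)$$
for all non-negative integers $a,b$ and all Borel sets $A,B$ such that
the vertices of $A$ have at least $a$ neighbors in $B$ each and the vertices of $B$ have at most $b$ neighbors in $A$ each.
In a plane tree, one may or may not count consecutive siblings as neighbors.
To cover both readings, we prove the principle for every Borel subgraph of the Gaifman graph.

\subsection{Ultraproducts}

Fix a non-principal ultrafilter $\omega$ on $\NN$; ``almost all $n$'' means all $n$ in some member of $\omega$.
The {\em ultraproduct} $U$ of non-empty finite sets $V_n$ consists of the sequences $(u_n)$ with $u_n\in V_n$,
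two sequences being identified if they agree for almost all $n$.
Sequences of subsets $P_n\subseteq V_n$, of relations on $V_n$ and of maps $f_n:V_n\to V_n$
define subsets, relations and maps on $U$, which are called {\em internal}.
We need two standard facts~\cite[Theorems 4.1.9 and 6.1.1]{ck}.
\begin{itemize}
\item {\em \L o\'s's theorem.} A first order statement about elements and internal sets, relations and maps
      holds in $U$ if and only if it holds in $V_n$ for almost all $n$.
\item {\em Countable compactness.} If countably many internal sets cover $U$, then finitely many of them do.
      Equivalently, countably many internal sets have a common point if any finitely many of them do.
\end{itemize}
The formula $\mu(P)=\lim_\omega |P_n|/|V_n|$ defines a finitely additive probability measure on internal sets.
If an internal map $f$ is injective on an internal set $P$, then $\mu(f(P))=\mu(P)$.

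\section{Limits in fraternal classes}
\label{sect-main}

This section is devoted to the proof of the following theorem.

\begin{theorem}
\label{thm-main}
In a fraternal class, each first order convergent sequence has a limit modeling
that satisfies the strong finitary mass transport principle.
\end{theorem}

Throughout the section, we fix such a sequence $(G_n)_{n\in\NN}$ and
fraternal augmentations of its members with out-degree bounds $k_1,k_2,\ldots$.
Let $V_n$ be the vertex set of $G_n$, and let $U$ be the ultraproduct of these sets, with the internal relations given by the structures $G_n$.

\subsection{Decomposition}
\label{sect-decompose}

We first describe $U$ by maps that behave like the ancestor maps of a rooted tree:
of any two ancestors of a vertex, one is an ancestor of the other.

\begin{lemma}
\label{lm-maps}
There are a countable set $F$ of internal maps $U\to U$ and a finite set $F_1\subseteq F$ such that
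$F$ is closed under composition, contains the identity and a constant map $c$, and the following holds.
\begin{itemize}
\item[{\rm (F1)}] If $u,v\in U$ are equal or adjacent, then $v=f(u)$ or $u=f(v)$ for some $f\in F_1$.
\item[{\rm (F2)}] For all $f,g\in F$ and $u\in U$, there is $h\in F$ with $f(u)=hg(u)$ or $g(u)=hf(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i\in\NN$ and $j\in[k_i]$, consider the map on $V_n$ that sends each vertex to its $j$-th out-neighbor in $D_i$ (in any fixed order),
or to itself if it has fewer than $j$ out-neighbors. Let $e_{i,j}$ be the resulting internal map.
Let $E$ consist of all the maps $e_{i,j}$, the identity and a constant map $c$, and let $F$ be the set of all compositions of maps from $E$.
Then (F1) holds with $F_1=\{\id,e_{1,1},\ldots,e_{1,k_1}\}$.

We claim that if $f,g\in E$, then (F2) holds with $h\in E$.
If one of $f$ and $g$ is $c$, take $h=c$. If one of them fixes $u$, take the other as $h$. If $f(u)=g(u)$, take $h=\id$.
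Otherwise, there is $i$ such that $f_n(u_n)$ and $g_n(u_n)$ are distinct out-neighbors of $u_n$ in $D_i$ for almost all $n$.
They are joined by an arc of $D_{i+1}$, so one of the finitely many maps $e_{i+1,j}$ works by \L o\'s's theorem.

In general, write $f$ and $g$ as words over $E$ and use induction on their total length, for all $u$ at once.
If one of the words is empty, take the other as $h$.
Otherwise, let $f=f'e$ and $g=g'e'$ with $e,e'\in E$, and let $u'=e'(u)$.
By the claim and symmetry, we may assume that $e(u)=e''(u')$ for some $e''\in E$.
Then $f(u)=f'e''(u')$ and $g(u)=g'(u')$, and the words $f'e''$ and $g'$ have smaller total length.
\end{proof}

For a binary relation $R$ of $U$ and $f\in F_1$, consider the internal sets
$R_f=\{u:R(u,f(u))\}$ and $R^f=\{u:R(f(u),u)\}$. By (F1), the following holds in $U$:
\begin{equation}
R(x,y)\iff\bigvee_{f\in F_1}\Big(\big(x\in R_f\land y=f(x)\big)\lor\big(y\in R^f\land x=f(y)\big)\Big).
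\label{eq-rel}
\end{equation}

A few more maps will be needed in Section~\ref{sect-transport}.
For $f\in F$, choose a permutation of each $V_n$ whose cycles are the non-empty fibers of $f_n$, and
let $\sigma_f$ be the resulting internal permutation of $U$. Note that $f\sigma_f=f$.
Let $F^+$ be the countable set of all compositions of maps from $F\cup\{\sigma_f:f\in F\}$.
We now choose the sets that will determine the type of a vertex.

\begin{lemma}
\label{lm-sets}
There is a countable Boolean algebra $\BB$ of internal subsets of $U$ that contains the unary relations of $U$ and all the sets $R_f$ and $R^f$, and
that satisfies the following for all $f,g\in F^+$ and $P\in\BB$.
\begin{itemize}
\item[{\rm (B1)}] The sets $f(P)$, $f^{-1}(P)$ and $[f=g]$ belong to $\BB$.
\item[{\rm (B2)}] Some transversal of $f$ on $P$ belongs to $\BB$.
\item[{\rm (B3)}] If $f(u)\ne u$, then some set in $\BB$ contains $u$ but not $f(u)$.
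\item[{\rm (B4)}] For every $\varepsilon>0$, the set $U$ can be partitioned into finitely many sets $Q\in\BB$,
                  each of which is a singleton or satisfies $\mu(f^{-1}(Q))\le\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
We first find internal sets that witness (B3) and (B4).
Consider the graph on $V_n$ that joins $v$ to $f_n(v)$ whenever they are distinct.
Each of its subgraphs has at most as many edges as vertices, and hence a vertex of degree at most two.
So the graph is $3$-colorable, and the color classes give three internal sets that witness (B3).

For (B4), let the weight of a set $Q\subseteq V_n$ be $|f_n^{-1}(Q)|/|V_n|$.
Start with the partition of $V_n$ into singletons, and merge two parts of weight at most $\varepsilon/2$ each as long as possible.
In the end, there are at most $2/\varepsilon+1$ parts, and each is a singleton or has weight at most $\varepsilon$.
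Since the number of parts is bounded, numbering them gives the required partition of $U$ into internal sets.

Start with these witnesses for all $f\in F^+$ and all rational $\varepsilon$,
the unary relations, and the sets $R_f$, $R^f$ and $[f=g]$.
Then repeat the following step countably many times:
add all Boolean combinations of the sets obtained so far and, for each such set $P$ and each $f\in F^+$,
add $f(P)$, $f^{-1}(P)$ and one internal transversal of $f$ on $P$ (choose a transversal in each $V_n$).
The union of the resulting countable families is the sought algebra $\BB$.
\end{proof}

\subsection{Composition}
\label{sect-compose}

The {\em type} of $u\in U$ is the point $\pi(u)\in\{0,1\}^{\BB}$ that records which sets of $\BB$ contain $u$.
Let $S=\pi(U)$ be the set of all types.
By countable compactness, $S$ is closed in $\{0,1\}^{\BB}$, so it is a compact metrizable space.
For $P\in\BB$, let $\ov P=\pi(P)$; thus $\pi(u)\in\ov P$ if and only if $u\in P$.
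The map $P\mapsto\ov P$ is an isomorphism from $\BB$ onto the algebra of clopen subsets of $S$.
Since $S$ is compact, the finitely additive function $\ov P\mapsto\mu(P)$ is a premeasure.
It therefore extends to a Borel probability measure on $S$, which we also denote by $\mu$.

Let $f\in F^+$. Since $\BB$ is closed under preimages, each coordinate of $\pi(f(u))$ is a fixed coordinate of $\pi(u)$.
Hence $\bar f(\pi(u))=\pi(f(u))$ defines a continuous map $\bar f:S\to S$. It is immediate from the definitions that
\begin{equation}
\ov{fg}=\bar f\bar g,\qquad \bar f(\ov P)=\ov{f(P)}\qquad\mbox{and}\qquad \bar f^{-1}(\ov P)=\ov{f^{-1}(P)}.
\label{eq-bar}
\end{equation}
Two more properties pass from $U$ to $S$.

\begin{lemma}
\label{lm-quotient}
Let $f,g\in F^+$ and $P\in\BB$.
\begin{itemize}
\item[{\rm (i)}] If $f$ is injective on $P$, then $\bar f$ restricts to a measure preserving homeomorphism from $\ov P$ onto $\ov{f(P)}$.
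\item[{\rm (ii)}] If $g=\id$, or if $f,g\in F$, then $[\bar f=\bar g]=\ov{[f=g]}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Any two distinct points of $\ov P$ lie in $\ov Q$ and $\ov{P\setminus Q}$, respectively, for some $Q\subseteq P$ from $\BB$.
Their images are distinct because $f(Q)$ and $f(P\setminus Q)$ are disjoint.
So $\bar f$ is a continuous bijection between the compact sets $\ov P$ and $\ov{f(P)}$, and hence a homeomorphism.
As $\mu(f(Q))=\mu(Q)$ for all $Q\subseteq P$ from $\BB$, it preserves the measure of clopen sets, and hence of Borel sets.

(ii) We must show that $f(u)\ne g(u)$ implies $\pi(f(u))\ne\pi(g(u))$.
If $g=\id$, this is (B3).
If $f,g\in F$, then one of $f(u)$ and $g(u)$ is the image of the other under some $h\in F$ by (F2), and we apply (B3) to $h$.
\end{proof}

Let $L$ be the signature with a function symbol for each $f\in F$ and a unary relation symbol for each $P\in\BB$.
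Both $U$ and $S$ are $L$-structures; in $S$, the symbols are interpreted by $\bar f$ and $\ov P$.
We call two $L$-formulas {\em equivalent} if they define the same set in $U$ and also define the same set in $S$.
By (\ref{eq-bar}) and Lemma~\ref{lm-quotient}(ii), each atomic formula is equivalent to one of the form
\begin{equation}
x\in P\qquad\mbox{or}\qquad f(x)=g(y)\mbox{ with distinct variables $x$ and $y$.}
\label{eq-atoms}
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}
\label{lm-qe}
Every $L$-formula $\varphi(x_1,\ldots,x_k)$ is equivalent to a quantifier-free $L$-formula in the variables $x_1,\ldots,x_k$.
\end{lemma}

\begin{proof}
As usual, it suffices to eliminate one existential quantifier in front of a conjunction of formulas (\ref{eq-atoms}) and their negations.
Move the conjuncts without the quantified variable outside, and merge the unary conditions into one. We are left with a formula
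$$\Phi\;\equiv\;\exists y\;\Big(y\in P\;\land\;f(y)=t\;\land\;\bigwedge_{j\in[m]}g_j(y)\ast_j t_j\Big),$$
where each $\ast_j$ is $=$ or $\ne$, and $t,t_1,\ldots,t_m$ are terms in $x_1,\ldots,x_k$.
The presence of the first equality is no restriction, since we can add $c(y)=c(x_1)$.
We use induction on $m$. If $m=0$, then $\Phi$ is equivalent to $t\in f(P)$.

Let $m>0$. By (F2) and countable compactness, for each $j$,
finitely many of the sets $[g_j=hf]$ and $[f=hg_j]$, $h\in F$, cover $U$.
We split $P$ into finitely many sets from $\BB$ accordingly, which turns $\Phi$ into a disjunction.
So we may assume that for each $j$ there is $h_j\in F$ such that $g_j=h_jf$ on $P$ or $f=h_jg_j$ on $P$.
The same identity then holds on $\ov P$.
If $g_j=h_jf$ on $P$, then $g_j(y)\ast_j t_j$ can be replaced with $h_j(t)\ast_j t_j$.
If $f=h_jg_j$ on $P$ and $\ast_j$ is $=$, then $f(y)=t$ can be replaced with $h_j(t_j)=t$.
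In both cases, one conjunct no longer involves $y$, an equality involving $y$ remains, and induction applies.

It remains to consider the case where, for every $j$, the symbol $\ast_j$ is $\ne$ and $f=h_jg_j$ on $P$.
Let $T\in\BB$ be a transversal of $f$ on $P$.
Let $\beta_j$ be the formula $t_j\in g_j(T)\land h_j(t_j)=t$, and
let $\Phi_j$ be obtained from $\Phi$ by deleting the $j$-th inequality and replacing $P$ with $P\setminus g_j^{-1}(g_j(T))$.
We claim that $\Phi$ is equivalent to
\begin{equation}
t\in f(P)\;\land\;\bigwedge_{j\in[m]}(\beta_j\rightarrow\Phi_j).
\label{eq-qe}
\end{equation}
This will finish the proof, since induction applies to each $\Phi_j$.

By (\ref{eq-bar}) and Lemma~\ref{lm-quotient}(i), $\ov T$ is a transversal of $\bar f$ on $\ov P$,
so the following argument is valid both in $U$ and, with bars added, in $S$.
Fix the values of $x_1,\ldots,x_k$. If $t\notin f(P)$, then both formulas fail.
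Otherwise, let $z$ be the unique element of $T$ with $f(z)=t$.
Since $f=h_jg_j$ on $T$, the only element of $g_j(T)$ that $h_j$ maps to $t$ is $g_j(z)$.
In particular, $\beta_j$ holds if and only if $t_j=g_j(z)$.
If no $\beta_j$ holds, then $z$ witnesses $\Phi$, and both formulas are true.
Suppose now that $\beta_j$ holds. Every $y\in P$ with $f(y)=t$ satisfies $h_j(g_j(y))=t$, and so
$$g_j(y)\in g_j(T)\iff g_j(y)=g_j(z)\iff g_j(y)=t_j.$$
Thus $\Phi_j$ has the same truth value as $\Phi$ whenever $\beta_j$ holds. The claim follows.
\end{proof}

Let $M$ be the structure on $(S,\mu)$, in the signature of the structures $G_n$,
in which each unary relation $P$ of $U$ is replaced with $\ov P$ and each binary relation is defined by the right side of (\ref{eq-rel}).

\begin{lemma}
\label{lm-limit}
The structure $M$ is a limit modeling of $(G_n)_{n\in\NN}$.
\end{lemma}

\begin{proof}
Let $\varphi(x_1,\ldots,x_k)$ be a formula in the signature of the structures $G_n$.
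By (\ref{eq-rel}) and Lemma~\ref{lm-qe}, there is a Boolean combination $\psi$ of formulas (\ref{eq-atoms})
that defines the same set as $\varphi$, both on $U$ and on $S$.
The formulas (\ref{eq-atoms}) define closed subsets of $S^k$, so $M$ is a modeling.

Fix representing sequences for all maps in $F$ and all sets in $\BB$. This makes each $G_n$ an $L$-structure, and
we write $\langle\theta,U\rangle=\lim_\omega\langle\theta,G_n\rangle$ for $L$-formulas $\theta$.
By \L o\'s's theorem, $\lim_n\langle\varphi,G_n\rangle=\langle\psi,U\rangle$.
So we need to show that $\langle\psi,U\rangle=\langle\psi,S\rangle$.
This is clear if $\psi$ contains no equalities: then it defines a finite disjoint union of products $P_1\times\cdots\times P_k$ of sets from $\BB$,
each of which contributes $\mu(P_1)\cdots\mu(P_k)$ to both sides.

In general, fix $\varepsilon>0$ and consider an equality $f(x_i)=g(x_j)$, $i\ne j$, in $\psi$.
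Take the partition given by (B4) for $f$ and $\varepsilon$, and for each part $Q$,
let $\theta_Q$ be the formula $x_i\in f^{-1}(Q)\land x_j\in g^{-1}(Q)$.
Both in $U$ and in $S$, the equality implies $\bigvee_Q\theta_Q$, and it is implied by $\theta_Q$ whenever $Q$ is a singleton.
For the remaining parts, we have
$$\sum_Q\langle\theta_Q,U\rangle=\sum_Q\langle\theta_Q,S\rangle=\sum_Q\mu(f^{-1}(Q))\,\mu(g^{-1}(Q))\le\varepsilon.$$
Hence replacing the equality with $\bigvee_Q\theta_Q$ changes each of $\langle\psi,U\rangle$ and $\langle\psi,S\rangle$ by at most $\varepsilon$.
Replacing all $s$ equalities in $\psi$, we get $|\langle\psi,U\rangle-\langle\psi,S\rangle|\le 2s\varepsilon$.
As $\varepsilon$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Mass transport}
\label{sect-transport}

We first prove a form of the principle for a single map, similar to the one considered in~\cite{mappings}.
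The last step of the proof is the argument behind Poincar\'e's recurrence theorem.

\begin{lemma}
\label{lm-transport}
Let $f\in F$, let $X\subseteq S$ be Borel, and let $N(y)=|X\cap\bar f^{-1}(y)|\in\{0,1,\ldots,\infty\}$ for $y\in S$.
Then $N$ agrees with a Borel function almost everywhere, and $\int N\,{\rm d}\mu\le\mu(X)$.
Equality holds if there is an integer $b$ such that $N(y)\le b$ for all $y\in S$.
\end{lemma}

\begin{proof}
Let $W_0=U$. For $j=1,2,\ldots$, let $T_j\in\BB$ be a transversal of $f$ on $W_{j-1}$, and let $W_j=W_{j-1}\setminus T_j$.
The sets $\ov{T_j}$ and the compact set $W=\bigcap_j\ov{W_j}$ partition $S$.
The compact set $\bar f(W)$ is contained in each of the sets $\bar f(\ov{T_j})$, whose measures $\mu(T_j)$ tend to zero. So it is null.
Outside $\bar f(W)$, the function $N$ is the sum of the indicator functions of the sets $\bar f(X\cap\ov{T_j})$.
By Lemma~\ref{lm-quotient}(i), these sets are Borel and
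$$\int N\,{\rm d}\mu=\sum_j\mu(X\cap\ov{T_j})=\mu(X\setminus W).$$

It remains to show that $X\cap W$ is null if $N\le b$. Let $\sigma=\sigma_f$.
By Lemma~\ref{lm-quotient}(i), $\bar\sigma$ is a measure preserving homeomorphism of $S$, and it preserves each fiber of $\bar f$.
If $m\ge 1$ and $u\in W_m$, then the fiber of $f$ containing $u$ also meets each of $T_1,\ldots,T_m$.
It thus has more than $m$ elements, and $\sigma^m(u)\ne u$ by \L o\'s's theorem.
By Lemma~\ref{lm-quotient}(ii), $\bar\sigma^m$ has no fixed point in $\ov{W_m}$. Hence no point of $W$ is periodic under $\bar\sigma$.

It follows that, for every $x\in S$, the terms of the sequence $x,\bar\sigma(x),\bar\sigma^2(x),\ldots$ that lie in $X\cap W$ are pairwise distinct.
They belong to a single fiber of $\bar f$, so there are at most $b$ of them.
Integrating over $x$ gives $\sum_{i\ge 0}\mu(\bar\sigma^{-i}(X\cap W))\le b$.
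All terms of this infinite sum are equal to $\mu(X\cap W)$, which is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lm-limit}, we only need to verify the principle for $M$.
Let $H$ be a Borel subgraph of the Gaifman graph of $M$, and let $A$, $B$, $a$ and $b$ be as in Section~\ref{sect-fo}, with neighbors taken in $H$.
For $Y\subseteq S^2$, we write
$$\lambda(Y)=\int|\{y:(x,y)\in Y\}|\,{\rm d}\mu(x)\qquad\mbox{and}\qquad\rho(Y)=\int|\{x:(x,y)\in Y\}|\,{\rm d}\mu(y)$$
whenever the integrands agree with Borel functions almost everywhere.

Let $Z$ be the set of pairs in $A\times B$ that are adjacent in $H$.
By (\ref{eq-rel}), $Z$ can be partitioned into finitely many sets $Y$ of the form
$\{(x,\bar f(x)):x\in X\}$ or $\{(\bar f(y),y):y\in X\}$, where $f\in F_1$ and $X$ is Borel.
Apply Lemma~\ref{lm-transport} to $f$ and $X$.
In the first case, $N$ is at most $b$ on $B$ and vanishes elsewhere, so $\lambda(Y)=\mu(X)=\int N\,{\rm d}\mu=\rho(Y)$.
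In the second case, $\lambda(Y)=\int N\,{\rm d}\mu\le\mu(X)=\rho(Y)$.
Summing over the parts, we obtain $a\mu(A)\le\lambda(Z)\le\rho(Z)\le b\mu(B)$.
\end{proof}

\section{Plane trees and graphs with bounded path-width}
\label{sect-pw}

We now deduce the two theorems of~\cite{source}.
In each case, we exhibit a digraph $D$ with bounded out-degrees that joins all adjacent vertices and
also joins any two distinct out-neighbors of a vertex.
Then $D,D,\ldots$ is a fraternal augmentation, and Theorem~\ref{thm-main} applies.

\begin{theorem}
\label{thm-plane}
If a sequence of plane trees is first order convergent, then it has a limit modeling
that satisfies the strong finitary mass transport principle.
\end{theorem}

\begin{proof}
Let $D$ have an arc from each vertex to its parent and to its next sibling, if they exist.
The out-degrees are at most two. If a vertex has two out-neighbors, then one of them is the parent of the other.
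\end{proof}

\begin{theorem}
\label{thm-pw}
Let $p$ be a non-negative integer.
If a sequence of graphs with path-width at most $p$ is first order convergent, then it has a limit modeling
that satisfies the strong finitary mass transport principle.
\end{theorem}

\begin{proof}
Order the vertices by the left ends of their intervals, breaking ties arbitrarily.
Let $D$ have an arc from $v$ to $u$ if $u$ precedes $v$ and their intervals intersect.
The intervals of all out-neighbors of $v$ contain the left end of the interval of $v$.
Hence $v$ has at most $p$ out-neighbors, and any two of them are joined by an arc.
\end{proof}

The theorem of~\cite{treewidth} follows in the same way.
A graph with tree-width at most $k$ is a spanning subgraph of a graph built by repeatedly attaching a new vertex to a clique with at most $k$ vertices, and
we let $D$ have arcs from each vertex to the vertices of this clique.

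Our last result needs one theorem that we do not prove here.
Ne\v set\v ril and Ossona de Mendez~\cite{grad} showed that for every class of graphs with bounded expansion,
there are integers $k_1,k_2,\ldots$ such that each graph in the class has an orientation $\vec G_1$ and
a transitive fraternal augmentation $\vec G_1\subseteq\vec G_2\subseteq\cdots$ in which all in-degrees in $\vec G_i$ are at most $k_i$.
In such an augmentation, any two distinct in-neighbors of a vertex in $\vec G_i$ are joined by an arc of $\vec G_{i+1}$.
Reversing all arcs shows that the class is fraternal, and Theorem~\ref{thm-main} gives the following.

\begin{theorem}
\label{thm-be}
In a class of graphs with bounded expansion, each first order convergent sequence has a limit modeling
that satisfies the strong finitary mass transport principle.
\end{theorem}

Fraternal classes have bounded average degree, while nowhere-dense classes need not.
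So Theorem~\ref{thm-main} does not settle Conjecture~\ref{conj} in full.

\end{document}
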